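# Complete memory of lattice transformations in isolated quantum systems: Reconstruction and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Chien found numerically that a noninteracting gas ramped from a triangular to a kagome lattice reaches a steady state that depends on the ramping time. Here we prove that, in their tight-binding model, the steady state determines the entire ramp. The momentum distribution left on one sublattice fixes any monotone ramp up to a shift in time, with no assumption on its duration or smoothness. For an arbitrary ramp it fixes the time spent at every value of the control. This holds for fermions at any temperature and nontrivial filling, and for thermal bosons. The band populations carry the same information when the ramp stops early and no flat band ever appears. We also give a necessary and sufficient condition for memory, extend the reconstruction to finite lattices, and bound the information readable at finite precision.

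## I. Introduction

A magnet or a shape-memory alloy keeps a trace of how it was driven, but many different histories usually leave the same trace. For any system with memory one may therefore ask how much of the history can be recovered. Cold atoms are a natural setting for this question, because their interactions can be switched off and their lattice can be reshaped in real time [1].

Cornean, Jensen and Nenciu showed that a bound state can give a noninteracting system a memory [2]. Lai and Chien [3] then simulated a transformation from a triangular to a kagome lattice. Different ramping times gave different steady-state densities, while a transformation to a square lattice gave no such dependence. They attributed the effect to the kagome flat band. Later work found memory in edge modes [4] and in interacting transport [5], and related the memory of an initial density pattern to flat-band quantum geometry [6]. Protocol-dependent steady states have also been computed for the Ising chain [7]. These studies all calculate the final state from a given history.

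The converse problem has been treated in other settings. Hebenstreit used optimal control to approximate a field pulse from a pair-production spectrum [8]. Caro and Ruiz proved that a time-dependent potential is determined by the final wave functions, phases included, of all initial states [9], and a stability estimate is now known [10]. Time-dependent Hamiltonians can also be learned by monitoring the system during the drive [11]. Uniqueness from phaseless data is known for static potentials [12]. A steady state offers much less information: it comes from one thermal initial state, has no interband phases, and is measured only after the drive. We know of no earlier theorem that recovers a lattice ramp from such data.

Here we prove such a theorem for the model of Ref. [3]. Continued to complex momentum, the steady-state populations grow exponentially, and the growth rate is an invertible transform of the time spent at each value of the control. The idea of reading a system from such a rate goes back to the Krein–de Branges formula for exponential type [13]. The final inversion parallels seismic travel-time inversion, which also recovers monotone profiles [14]. The new steps are to separate the thermal mixture and to show that the measured probabilities attain the full growth rate, even for rough ramps.

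Section II states the main theorem and examines the role of the flat band. Section III treats finite lattices, Sec. IV gives applications, and Sec. V concludes. Technical proofs are in the appendices. All results are analytic.

## II. Steady states and memory after lattice ramps

### A. Model

We set the hopping amplitude, $\hbar$ and $k_B$ to one. Let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be nearest-neighbor vectors with zero sum that join a $D$ site to sites $A,B,C$. Put $\theta_i=\mathbf k\cdot\mathbf a_i$, $c_i=\cos\theta_i$ and $u=1-\gamma$. In the basis $(D,A,B,C)$, the Bloch Hamiltonian of Ref. [3] is

$$
h(\mathbf k,\gamma)=h_0+\gamma W=
\begin{pmatrix}
\gamma\Delta&-2uc_1&-2uc_2&-2uc_3\\
-2uc_1&0&-2c_3&-2c_2\\
-2uc_2&-2c_3&0&-2c_1\\
-2uc_3&-2c_2&-2c_1&0
\end{pmatrix}. \tag{1}
$$

Reference [3] uses $\Delta=8$, and we allow any real value. At $\gamma=1$ the $D$ sites are isolated, and the others form a kagome lattice whose top band is flat at energy 2. At $\gamma=0$ the eigenvectors and energies are

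$$
|s\rangle=\tfrac12(1,s_1,s_2,s_3)^{\mathsf T},\qquad \varepsilon_s=-2\sum_i s_ic_i, \tag{2}
$$

where $s_i=\pm1$ and $s_1s_2s_3=1$.

Fix a final value $0<\gamma_f\le1$ and write $h_f=h(\mathbf k,\gamma_f)$. A *ramp* is any measurable function $\gamma(t)\in[0,\gamma_f]$ that equals $0$ at early times and $\gamma_f$ at late times. We shift time so that $[0,t_r]$ is the shortest interval outside which $\gamma$ takes these values almost everywhere. A sudden quench has $t_r=0$. The propagator across $[0,t_r]$ is $U(\mathbf k)$.

The initial one-body density matrix is $\rho_0=f(h_0)$, where $f(\varepsilon)=1/(e^{(\varepsilon-\mu)/T}\pm1)$ and $T,\mu$ are known. We allow three cases:

- fermions with $T>0$;
- fermions with $T=0$ and $-6<\mu<3$, so that the lattice is neither empty nor full;
- bosons with $T>0$ and $\mu<-6$.

After the ramp, interband coherences drop out of time averages. The steady state is specified by the conserved populations $n_\beta(\mathbf k)$ of the bands of $h_f$ [15]. For $\gamma_f=1$, one of them is the momentum distribution $n_D(\mathbf k)$ of the atoms left on the $D$ sites.

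### B. Reconstruction of the ramp

**Theorem 1.** *Suppose two ramps $\gamma,\gamma'$ with the same $\gamma_f$ and the same initial state give the same populations $n_\beta(\mathbf k)$ for almost every $\mathbf k$. Then they have the same duration, and*

$$
\int_0^{t_r}F(\gamma(t))\,dt=\int_0^{t_r}F(\gamma'(t))\,dt \tag{3}
$$

*for every continuous $F$. If both ramps are nondecreasing, then $\gamma=\gamma'$ almost everywhere. For $\gamma_f=1$, it is enough that the two distributions $n_D(\mathbf k)$ agree.*

The proof rests on two lemmas. If $\gamma_f=1$, take $O=|D\rangle\langle D|$. If $\gamma_f<1$, take $O=h_f^p$ with $p=1,2,3$. The data determine

$$
\langle O\rangle_{\mathbf k}=\sum_s f(\varepsilon_s)\,o_s,\qquad o_s=\langle s|U^{-1}OU|s\rangle . \tag{4}
$$

Each $o_s$ is an entire function of $(\theta_1,\theta_2)$, since the Dyson series converges uniformly on compact sets.

**Lemma 1.** *The values of $\langle O\rangle_{\mathbf k}$ in the Brillouin zone determine each $o_s$ at all complex momenta.*

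This is proved in Appendix A. Now consider the complex momenta

$$
\theta_1=\alpha-i\phi,\qquad \theta_2=-\alpha-i\phi,\qquad \theta_3=2i\phi,
$$

with $\phi>0$, and put $\zeta=e^{i\alpha}$. Then $c_{1,2}=\frac12(\zeta e^{\pm\phi}+\zeta^{-1}e^{\mp\phi})$ and $c_3=\cosh2\phi$. For $|\zeta|\ge1$,

$$
h=-\zeta M+O(1),\qquad
M=\begin{pmatrix}
0&ue^{\phi}&ue^{-\phi}&0\\
ue^{\phi}&0&0&e^{-\phi}\\
ue^{-\phi}&0&0&e^{\phi}\\
0&e^{-\phi}&e^{\phi}&0
\end{pmatrix}. \tag{5}
$$

With $x=\tanh2\phi$, the eigenvalues of $M$ are $\pm\sigma_1$ and $\pm\sigma_2$, where

$$
\sigma_{1,2}=\sqrt{\tfrac12\cosh2\phi}\,\Big[\sqrt{1+u^2+2ux}\pm\sqrt{1+u^2-2ux}\Big]. \tag{6}
$$

Note that $\sigma_1>\sigma_2\ge0$ and $\sigma_1\sigma_2=2u\sinh2\phi$.

Set $\zeta=-i\lambda$ with $\lambda$ large and positive. If $\gamma_f=1$, let $\Pi=|D\rangle\langle D|$. If $\gamma_f<1$, the spectrum of $h_f$ is simple, and we let $\Pi$ be the spectral projector of its eigenvalue $-\zeta\sigma_2+O(1)$. This projector is a polynomial of degree at most three in $h_f$, with coefficients independent of the ramp. By Lemma 1, the steady state therefore determines

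$$
P(\lambda,\phi)=\langle{+}{-}{-}|U^{-1}\Pi U|{+}{-}{-}\rangle ,
$$

which is an analytically continued transition probability.

**Lemma 2.** *There is $\phi_0>0$ such that, for every ramp and every $0<\phi<\phi_0$,*

$$
\lim_{\lambda\to\infty}\frac{\ln(1+|P(\lambda,\phi)|)}{2\lambda}=\Lambda(\phi)\equiv\int_0^{t_r}\sigma_1(\gamma(t),\phi)\,dt . \tag{7}
$$

This is proved in Appendix B.

*Proof of Theorem 1.* By the lemmas, the data fix $\Lambda(\phi)$ for small $\phi$. Expanding Eq. (6) in $x$ gives

$$
\frac{\Lambda(\phi)}{\sqrt{2\cosh2\phi}}=\sum_{n\ge0}\binom{1/2}{2n}I_n\,x^{2n},\qquad
I_n=\int_0^{t_r}\sqrt{1+u^2}\,\Big(\frac{2u}{1+u^2}\Big)^{2n}dt . \tag{8}
$$

None of the binomial coefficients vanishes, so every $I_n$ is determined. The function $y=[2u/(1+u^2)]^2$ is strictly increasing on $0\le u\le1$. By the Weierstrass theorem, functions of the form $\sqrt{1+u^2}$ times a polynomial in $y$ are dense in $C[0,1]$. Hence $\int_0^{t_r}F(\gamma)\,dt$ is determined for every continuous $F$, and $F=1$ gives $t_r$.

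These integrals fix the time $\tau(\gamma_*)$ that the ramp spends at or below any level $\gamma_*$ during $[0,t_r]$. A nondecreasing ramp equals $\inf\{\gamma_*:\tau(\gamma_*)>t\}$ for almost every $t\in[0,t_r]$. ∎

### C. Role of the flat band

For $\gamma<1$, the Hamiltonian (1) has no flat band. A flat band at energy $E$ would make $\det(h-E)$ vanish at all complex momenta. But $\sigma_2>0$, so by Eq. (5) all four eigenvalues diverge with $\zeta$. Theorem 1 with $\gamma_f<1$ thus gives complete memory of monotone ramps that never meet a flat band.

Whether memory exists at all is decided by a commutator. The following criterion holds for any number of bands and in any dimension.

**Theorem 2.** *Let $h=h_0(\mathbf k)+\gamma W(\mathbf k)$ with bounded Hermitian matrices $h_0$ and $W$. Let $\rho_0=f(h_0)$, with $f$ bounded and nonincreasing on the spectrum. The steady state is the same for all ramps if and only if $[\rho_0,W]=0$ for almost every $\mathbf k$.*

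The proof is a short sum-rule argument, given in Appendix C.

The tight-binding transformation to the square lattice in Ref. [3] replaces $c_1$ by $uc_1$ throughout $h_0$. The eigenvectors (2) do not change, so $[\rho_0,W]=0$. This is the reason that transformation shows no memory.

A flat band can also form without leaving any memory. Add $-2u\sum_i\cos2\theta_i$ times the identity to the $3\times3$ kagome Hamiltonian, which describes hopping within each sublattice. A flat band then appears only at $\gamma=1$, yet $W$ commutes with every matrix. A flat band is therefore neither necessary nor sufficient for memory.

### D. Residual density

The density signal seen in Ref. [3] can also be proved. Take $\gamma_f=1$, $\Delta>4$ and a linear ramp. Let $\nu$ be the initial filling per site and $N_D$ the final density per $D$ site. An overbar denotes the zone average, and $f_s=f(\varepsilon_s)$. Appendix C shows that

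$$
N_D=\nu-\frac{\chi\, t_r^2}{24}+O(t_r^3),\qquad
\chi=\frac1{16}\overline{\sum_{s,s'}(\Delta-\varepsilon_s-\varepsilon_{s'})(f_s-f_{s'})(\varepsilon_{s'}-\varepsilon_s)}>0, \tag{9}
$$

and that

$$
\lim_{t_r\to\infty}N_D=\overline{f(\max_s\varepsilon_s)} . \tag{10}
$$

For fermions at $T=0$ and $\nu<3/4$, this limit is zero. By continuity, $N_D$ then takes every value in $(0,\nu]$ as $t_r$ varies.

## III. Finite lattices and finite precision

From here on $\gamma_f=1$. The Fourier coefficients of $n_D(\mathbf k)$ are the correlators $G(\mathbf r)=\langle\hat c^\dagger_{D,\mathbf r}\hat c_{D,\mathbf 0}\rangle$, which are real because $n_D$ is even. The $D$ sites end up isolated and degenerate, so $G(\mathbf r)$ is exactly constant after the ramp, even on a finite lattice. Finitely many inexact values suffice for an approximate reconstruction.

**Corollary 1.** *For every $t_{\max}$ and $\xi>0$ there are $r_0$, $\ell_0$ and $\delta>0$ with the following property. On a periodic lattice of $\ell\times\ell$ cells with $\ell\ge\ell_0$, let two nondecreasing ramps of duration at most $t_{\max}$ give correlators that differ by less than $\delta$ for all $|\mathbf r|\le r_0$. Then*

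$$
\inf_{t_*}\int|\gamma(t)-\gamma'(t+t_*)|\,dt<\xi .
$$

*Proof.* Otherwise there is a sequence of counterexamples with $r_0,\ell\to\infty$ and $\delta\to0$. By Helly's selection theorem, a subsequence of the pairs of ramps converges in $L^1$. The two limits are at distance at least $\xi$ under every shift.

The propagator over $[0,t_{\max}]$ is uniformly Lipschitz in $\mathbf k$ and in $\gamma\in L^1$, and $f(\varepsilon_s)$ is Riemann integrable. The finite-lattice correlators therefore converge to the infinite-lattice correlators of the limiting ramps. These ramps then have the same $n_D(\mathbf k)$, which contradicts Theorem 1. ∎

This argument gives no explicit values for $r_0$, $\ell_0$ and $\delta$.

## IV. Applications

The accelerometer proposed in Ref. [3] stores one ramping rate in one density. By Theorem 1 and Corollary 1, the same device records the whole waveform of a monotone input, provided the read-out resolves $G(\mathbf r)$.

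The memory cell of Ref. [3] can likewise hold many independent numbers. On the infinite lattice, fix levels $0<\gamma_1<\dots<\gamma_n<1$ and consider staircase ramps that stay at level $\gamma_j$ for a time $\tau_j>0$, with $\sum_j\tau_j<t_{\max}$.

**Corollary 2.** *For every $n$ there are $n$ correlators and a nonempty open set of $(\tau_1,\dots,\tau_n)$ on which these correlators determine the $\tau_j$, with a Lipschitz inverse.*

*Proof.* The correlators are smooth in the $\tau_j$. Choose a point where their gradients span a space of maximal dimension $d$, and choose $d$ correlators with independent gradients there. Near that point, every other gradient lies in the span of these $d$. All correlators are thus constant on the local level sets of the chosen ones. Theorem 1 forces $d=n$, and the inverse function theorem completes the proof. ∎

Let $2^{\mathcal B(\delta)}$ be the largest number of monotone ramps of duration at most $t_{\max}$ such that any two differ by at least $\delta$ in some correlator. The density alone distinguishes at most $\log_2(1/\delta)+O(1)$ bits. In contrast, as $\delta\to0$,

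$$
\frac{\mathcal B(\delta)}{\ln(1/\delta)}\to\infty,\qquad \mathcal B(\delta)=O\big(\ln^3(1/\delta)\big). \tag{11}
$$

The first statement holds because Corollary 2 gives $\mathcal B\ge n\log_2(1/\delta)-O(1)$ for every fixed $n$.

For the second we use a counting argument of the kind introduced by Mandache [16]. The $j$th Dyson term of $o_s$ is a polynomial of degree at most $j$ in the $c_i$, bounded by $(Kt_{\max})^j/j!$ for a constant $K$. Up to any fixed fraction of $\delta$, each $o_s$ is therefore a bounded trigonometric polynomial of degree $O(\ln(1/\delta))$ in two variables. Such polynomials form a space of dimension $O(\ln^2(1/\delta))$. Covering a bounded ball in that space to accuracy of order $\delta$ takes $O(\ln(1/\delta))$ bits per dimension.

The upper bound shows that recovering fine details of a ramp necessarily requires very high precision.

## V. Conclusions

In the triangular-to-kagome transformation, the map from monotone ramps to steady states is one-to-one, up to shifts in time. Memory exists exactly when the drive fails to commute with the initial state, and the reconstruction works without any flat band. The isolated $D$ sites remain useful in practice, since they freeze the record on a single sublattice.

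The proofs concern the noninteracting tight-binding model and do not cover the continuum simulations of Ref. [3]. For nonmonotone ramps we recover the time spent at each level, but not the order of the visits. Whether the steady state fixes that order as well remains open.

## Appendix A: Separating the thermal mixture

We prove Lemma 1. Shifting $\theta_1$ or $\theta_2$ by $\pi$ conjugates $h$ by a diagonal matrix of signs, so $\langle O\rangle_{\mathbf k}$ is known for all real momenta. Let $d_s$ be the difference of the functions $o_s$ for two ramps with the same data. Then

$$
\sum_s f(\varepsilon_s)d_s=0,\qquad \sum_s d_s=0, \tag{A1}
$$

where the second equation follows from $\sum_so_s=\operatorname{Tr}O$. We must show that each $d_s$ vanishes.

### 1. Zero temperature

At a real momentum with $c_i=s_i$, we have $\varepsilon_s=-6$ and the other three energies equal 2. If $-6<\mu<2$, only $|s\rangle$ is occupied near this point, so $d_s=0$ on an open set.

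At a real momentum with $c_i=-s_i/2$, we have $\varepsilon_s=3$ and the other three energies equal $-1$. If $-1<\mu<3$, only $|s\rangle$ is empty nearby, and Eq. (A1) again gives $d_s=0$ on an open set.

These two ranges cover $-6<\mu<3$. Analyticity then gives $d_s\equiv0$.

### 2. Positive temperature

Equation (A1) extends meromorphically to complex momenta. Fix $\phi>0$ and let $\zeta\to+\infty$ along the line $\operatorname{Im}\zeta=1$. There

$$
\varepsilon_s=-\zeta(s_1e^\phi+s_2e^{-\phi})+O(1).
$$

Thus $f(\varepsilon_s)$ converges exponentially to $0$ if $s_1=-1$. If $s_1=+1$, it converges exponentially to $+1$ for fermions and to $-1$ for bosons.

Since $M$ is real symmetric, the anti-Hermitian part of $h$ is $O(\operatorname{Im}\zeta)$ for $\operatorname{Im}\zeta\ge1$. In that half-plane, $|d_s|\le K|\zeta|^3e^{K\operatorname{Im}\zeta}$ for some constant $K$. The function

$$
H(\zeta)=\zeta^{-3}e^{iK\zeta}\sum_{s:\,s_1=+1}d_s
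$$

is therefore bounded and analytic there. By Eq. (A1), it decays exponentially toward the right along the boundary.

A bounded analytic function on this half-plane that is not identically zero satisfies [17]

$$
\int_{-\infty}^\infty\frac{\ln|H(v+i)|}{1+v^2}\,dv>-\infty .
$$

Exponential decay violates this condition, so $H\equiv0$.

This holds for every $\phi>0$. By analyticity, $\sum_s(1+s_1)d_s=0$ at all complex momenta. The model is symmetric under permutations of the three bond directions, so the same holds with $s_2$ and $s_3$. The functions $1,s_1,s_2,s_3$ are linearly independent on the four values of $s$. Together with $\sum_sd_s=0$, this gives $d_s\equiv0$. ∎

## Appendix B: Growth at complex momentum

We prove Lemma 2. For $t_r=0$, $P$ is bounded and the claim is immediate, so assume $t_r>0$. At $\zeta=-i\lambda$, the generator of $U$ is

$$
L(\gamma)=-ih=\lambda M(\gamma)+V(\gamma),
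$$

where $V$ is complex symmetric, affine in $\gamma$, and bounded for $\lambda\ge1$. The letter $K$ denotes constants independent of $\lambda$, and $\mathbf A,\mathbf B,\mathbf C,\mathbf D$ are the unit vectors of the sublattices. The first step uses an invariant complex cone, a standard tool for spectral gaps [18].

### 1. An invariant cone

Define the real unit vectors

$$
\mathbf S=\frac{\mathbf A+\mathbf B}{\sqrt2},\qquad
e=\frac{\mathbf S+\cos\frac\pi8\,\mathbf C+\sin\frac\pi8\,\mathbf D}{\sqrt2}.
$$

With respect to $e$ and its orthogonal complement, write

$$
M=\begin{pmatrix}m_0&m^{\mathsf T}\\ m&M_\perp\end{pmatrix},
$$

and let $g$ be $m_0$ minus the largest eigenvalue of $M_\perp$.

At $\phi=0$ we have $M=\Omega(\mathbf S\mathbf n^{\mathsf T}+\mathbf n\mathbf S^{\mathsf T})$, with $\Omega=\sqrt{2(1+u^2)}$ and $\mathbf n=(\mathbf C+u\mathbf D)/\sqrt{1+u^2}$. Put $\vartheta=\arctan u-\pi/8$, so that $|\vartheta|\le\pi/8$. Then

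$$
m_0=\Omega\cos\vartheta,\qquad |m|=\frac{\Omega|\sin\vartheta|}{\sqrt2},\qquad
M_\perp\simeq\Omega\begin{pmatrix}-\cos\vartheta&\frac{\sin\vartheta}{\sqrt2}\\ \frac{\sin\vartheta}{\sqrt2}&0\end{pmatrix}\oplus0 .
$$

Hence $m_0\ge0.92\,\Omega$ and $|m|\le0.275\,\Omega$. The largest eigenvalue of $M_\perp$ is at most $\Omega\sin^2\vartheta/(2\cos\vartheta)\le0.08\,\Omega$. By continuity, for small $\phi$ and all $\gamma\in[0,1]$,

$$
g>3|m|,\qquad m_0-\tfrac12|m|>1,\qquad \sigma_2<\tfrac14, \tag{B1}
$$

with uniform margins.

Solve $\dot\psi=L\psi$ with $\psi(0)=e$, and write $\psi=a(e+z)$ with $e^{\mathsf T}z=0$. While $z$ is bounded,

$$
\frac{\dot a}{a}=\lambda(m_0+m^{\mathsf T}z)+O(1),\qquad \dot z=\lambda\Phi(z)+O(1), \tag{B2}
$$

where $\Phi(z)=m-(m_0-M_\perp)z-(m^{\mathsf T}z)z$. At $|z|=\frac12$,

$$
\frac{d|z|}{dt}\le\lambda\big(\tfrac54|m|-\tfrac12g\big)+O(1)\le-\frac{\lambda g}{12}+O(1).
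$$

For large $\lambda$, $z$ therefore stays in the ball $|z|\le\frac12$. For any $z,z'$ in this ball,

$$
\operatorname{Re}\,(z-z')^\dagger[\Phi(z)-\Phi(z')]\le-(g-|m|)|z-z'|^2\le-\tfrac23g|z-z'|^2 . \tag{B3}
$$

Since $\Phi$ has real coefficients, the complex conjugate of $z$ obeys the same equation up to $O(1)$. Applying Eq. (B3) to $z$ and its conjugate gives $\operatorname{Im}z=O(1/\lambda)$. Equations (B1) and (B2) now give

$$
\lambda\le\frac{d}{dt}\ln|a|\le K\lambda,\qquad \Big|\frac{d}{dt}\arg a\Big|\le K . \tag{B4}
$$

The top eigenvector of $M$ is $e+z_*$, with $z_*=(\sigma_1-M_\perp)^{-1}m$. Because $\sigma_1\ge m_0$, we have $|z_*|\le|m|/g<\frac12$. Also $\Phi(z_*)=0$ and $\sigma_1=m_0+m^{\mathsf T}z_*$.

Choose a step function $\hat\gamma$ with $J$ steps and $\|\gamma-\hat\gamma\|_1<\xi$. On each step, Eq. (B3) shows that $Z=|z-z_*(\hat\gamma)|$ obeys

$$
\dot Z\le-\tfrac23\lambda g_{\min}Z+K\lambda|\gamma-\hat\gamma|+K .
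$$

Integration gives $\int Z\,dt\le K(\xi+J/\lambda)$. Insert this into Eq. (B2), let $\lambda\to\infty$, and then let $\xi\to0$. The result is

$$
|e^{\mathsf T}Ue|=|a(t_r)|=e^{\lambda\Lambda+o(\lambda)} . \tag{B5}
$$

### 2. Projection at one end of the ramp

Put $b_0=|{+}{-}{-}\rangle$, and write $\Pi=b_fb_f^{\mathsf T}$ with $b_f^{\mathsf T}b_f=1$. Let $(\gamma_e,b)$ be either $(0,b_0)$ or $(\gamma_f,b_f)$. In both cases $L(\gamma_e)b=\kappa b$, with $\kappa=\lambda\sigma_2(\gamma_e)+O(1)$. As $\lambda\to\infty$, $b$ tends to a real unit eigenvector $b^\infty$ of $M(\gamma_e)$.

Let $w=e^\phi\mathbf A+e^{-\phi}\mathbf B$. We first check that

$$
b_D^\infty\ne0,\qquad w^{\mathsf T}b^\infty=q\,b_D^\infty\quad\text{with }|q|\le2\sinh2\phi . \tag{B6}
$$

If $\gamma_e=1$, then $b=\mathbf D$ and $q=0$. Otherwise $\sigma_2>0$, and $(b^\infty_D,b^\infty_C)$ is an eigenvector of the $(D,C)$ block of $M^2$. The off-diagonal entry of that block is $2u\neq0$, so $b^\infty_D\ne0$. The $D$ row of the eigenvalue equation gives $q=\sigma_2/u=2\sinh2\phi/\sigma_1$, and $\sigma_1>1$.

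Now suppose that $\int_{t_r-\eta}^{t_r}|\gamma_e-\gamma|\,dt>0$ for every $\eta>0$. We claim that

$$
|b^{\mathsf T}Ue|=e^{\lambda\Lambda+o(\lambda)} . \tag{B7}
$$

The upper bound follows from Eq. (B5) and $|z|\le\frac12$. For the lower bound, use

$$
L(\gamma)-L(\gamma_e)=(\gamma_e-\gamma)\big[\lambda(\mathbf Dw^{\mathsf T}+w\mathbf D^{\mathsf T})+O(1)\big].
$$

Variation of constants for $b^{\mathsf T}\psi$ gives

$$
\frac{b^{\mathsf T}Ue}{a(t_r)}=R(0)\,b^{\mathsf T}e+\lambda b_D^\infty\int_0^{t_r}(\gamma_e-\gamma)\,R\,Y\,dt, \tag{B8}
$$

where

$$
R(t)=e^{\kappa(t_r-t)}\frac{a(t)}{a(t_r)},\qquad Y=(w+q\mathbf D)^{\mathsf T}(e+z)+o(1).
$$

At $\phi=0$, we have $w^{\mathsf T}e=1$ and $|w^{\mathsf T}z|\le1/\sqrt2$. Thus $|Y-1|\le\frac34$ for small $\phi$ and large $\lambda$. By Eqs. (B1) and (B4),

$$
e^{-K\lambda(t_r-t)}\le|R|\le e^{-\lambda(t_r-t)/2},\qquad|\arg R|\le K(t_r-t).
$$

Fix $\eta\le t_r$ with $K\eta\le1/16$. On $[t_r-\eta,t_r]$ we then have $\operatorname{Re}(RY)\ge|R|/8$. The factor $\gamma_e-\gamma$ has a fixed sign, so this part of the integral suffers no cancellation. The rest of Eq. (B8) is $O(e^{-\lambda\eta/2})$. For any $0<\eta'<\eta$,

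$$
\Big|\frac{b^{\mathsf T}Ue}{a(t_r)}\Big|\ge\frac{\lambda|b_D^\infty|}{8}\,e^{-K\lambda\eta'}\int_{t_r-\eta'}^{t_r}|\gamma_e-\gamma|\,dt-O(e^{-\lambda\eta/2}).
$$

The first term dominates when $\eta'<\eta/(2K)$. Since $\eta'$ can be arbitrarily small, Eq. (B7) follows.

### 3. Both ends

By the definition of $t_r$, Eq. (B7) applies to $b_f^{\mathsf T}Ue$. Because $L$ is symmetric, $U^{\mathsf T}$ is the propagator of the reversed ramp. Equation (B7) therefore also applies to $e^{\mathsf T}Ub_0=b_0^{\mathsf T}U^{\mathsf T}e$.

The difference

$$
(b_f^{\mathsf T}Ub_0)(e^{\mathsf T}Ue)-(b_f^{\mathsf T}Ue)(e^{\mathsf T}Ub_0)
$$

is a matrix element of the exterior square of $U$. The Hermitian part of the generator of that exterior square is at most $\lambda(\sigma_1+\sigma_2)+K$. The difference is thus bounded by $K\exp[\lambda\int(\sigma_1+\sigma_2)\,dt]$.

Since $\sigma_2<\sigma_1$, this bound is exponentially smaller than the second product, whose modulus is $e^{2\lambda\Lambda+o(\lambda)}$. With Eq. (B5),

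$$
|b_f^{\mathsf T}Ub_0|=e^{\lambda\Lambda+o(\lambda)} . \tag{B9}
$$

Finally, let $\Gamma=\operatorname{diag}(1,-1,-1,1)$, so that $\Gamma M\Gamma=-M$. The matrix $\Gamma(U^{-1})^{\mathsf T}\Gamma$ has generator $\lambda M-\Gamma V\Gamma$, which is of the form just treated. Its end vectors are $\Gamma b_0$ and $\Gamma b_f$. For these, $\kappa$ and $q$ change sign, which affects none of the estimates. Hence $|b_0^{\mathsf T}U^{-1}b_f|=e^{\lambda\Lambda+o(\lambda)}$ as well.

Since $P=(b_0^{\mathsf T}U^{-1}b_f)(b_f^{\mathsf T}Ub_0)$ and $\Lambda>0$, Eq. (7) follows. ∎

## Appendix C: Fast and slow ramps

### 1. Proof of Theorem 2

If $[\rho_0,W]=0$, then $\rho(t)=\rho_0$ for every ramp.

For the converse, let $O$ commute with $h_f$. Then

$$
\frac{d\langle O\rangle}{dt}=i(\gamma-\gamma_f)\operatorname{Tr}\big(\rho(t)[W,O]\big),\qquad
\rho(t)=\rho_0-i[W,\rho_0]\int_0^t\gamma\,dt'+O(t^2).
$$

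The leading term vanishes, because $\gamma_f[W,O]=-[h_0,O]$ and $[\rho_0,h_0]=0$. For a linear ramp, integration gives

$$
\langle O\rangle=\operatorname{Tr}(\rho_0O)-\frac{\gamma_f^2t_r^2}{24}\operatorname{Tr}\big([W,\rho_0][W,O]\big)+O(t_r^3), \tag{C1}
$$

uniformly in $\mathbf k$.

Take $O=h_f$. In the eigenbasis of $h_0$, the second trace is

$$
\sum_{i,j}|W_{ij}|^2(f_i-f_j)(\varepsilon_j-\varepsilon_i).
$$

Every term is nonnegative, and the sum vanishes only if $[\rho_0,W]=0$. If this commutator is nonzero on a set of positive measure, the final energy depends on $t_r$, and so does the steady state. ∎

### 2. Residual density

Take $\gamma_f=1$ and $O=|D\rangle\langle D|$ in Eq. (C1). In the basis (2),

$$
O_{ss'}=\tfrac14,\qquad W_{ss'}=\tfrac14(\Delta-\varepsilon_s-\varepsilon_{s'}).
$$

With $[W,O]=-[h_0,O]$, this gives Eq. (9). Two distinct triples $s,s'$ share exactly one sign, so $\varepsilon_s+\varepsilon_{s'}\le4$. Hence $\chi>0$ for $\Delta>4$.

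For almost every $\mathbf k$, the $\varepsilon_s$ are distinct. For $\gamma<1$, an eigenvector of $h$ with zero $D$ component would be annihilated by $W$. It would then be an eigenvector of $h_0$, contrary to Eq. (2). Any degenerate eigenspace contains such a vector, so the spectrum is simple. At $\gamma=1$, the top eigenvalue $\Delta$ is simple too.

The adiabatic theorem [19] therefore carries the top level of $h_0$ to the $D$ level, and dominated convergence gives Eq. (10).

By interlacing with the kagome block, the largest $\varepsilon_s$ is at least 2 and the other three are at most 2. At $T=0$, the condition $\nu<3/4$ thus means $\mu<2$, and the limit in Eq. (10) vanishes.

## References

[1] G.-B. Jo *et al.*, Phys. Rev. Lett. **108**, 045305 (2012).

[2] H. D. Cornean, A. Jensen, and G. Nenciu, Ann. Henri Poincaré **15**, 1919 (2014).

[3] C.-Y. Lai and C.-C. Chien, arXiv:1510.08978.

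[4] Y. He and C.-C. Chien, arXiv:1606.06359.

[5] C.-Y. Lai and C.-C. Chien, arXiv:1706.00441.

[6] I. Komissarov, D. E. Sheehy, and A. Chakraborty, arXiv:2610.12555.

[7] T. Puškarov and D. Schuricht, arXiv:1608.05584.

[8] F. Hebenstreit, arXiv:1509.08693.

[9] P. Caro and A. Ruiz, arXiv:2302.10553.

[10] M. Cañizares and T. Zacharopoulos, arXiv:2609.00257.

[11] J. Jiménez-Rodríguez, G. Franceschetto, A. Acín, and L. Pereira, arXiv:2607.16047.

[12] M. V. Klibanov, arXiv:1404.3241, and references therein.

[13] R. Romanov, *Canonical systems and de Branges spaces*, arXiv:1408.6022.

[14] M. L. Gerver and V. M. Markushevich, Dokl. Akad. Nauk SSSR **163**, 1377 (1965).

[15] M. Rigol, V. Dunjko, V. Yurovsky, and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).

[16] N. Mandache, Inverse Problems **17**, 1435 (2001).

[17] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, New York, 1981), Chap. II.

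[18] H. H. Rugh, Ann. Math. **171**, 1707 (2010).

[19] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
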